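\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Acc}{\mathrm{Acc}}

\title{\textbf{Circuit Depth versus Qubit Count in Variational Quantum Classifiers with ZZ Encoding: Tight Limits at Every Depth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent study of Higgs boson classification found that a Variational Quantum Classifier (VQC) gains from a deeper ansatz and loses from more qubits, and it attributed the loss to barren plateaus. We prove tight bounds on the cost of width for the encoding used there, one layer of the fully connected \texttt{ZZFeatureMap}. The bounds hold for every ansatz, depth and optimizer, and for arbitrary correlated data with a fixed Gaussian resolution. On $n$ qubits: (A) one shot has accuracy at most $\frac12+O(\sqrt{\log n/n})$; (B) if each shot returns one bit, as a parity readout does, a constant advantage over guessing needs $\Omega(\sqrt{n/\log n})$ shots per event; (C) with any readout, even a joint measurement of all copies, it needs $\Omega(\log n)$ shots. On an explicit Gaussian task, all three bounds are attained by an ansatz with no entangling layer. Width therefore has a cost that perfect training cannot remove. On that task, depth lowers the cost by at most a constant factor, while storing whole bit strings lowers it exponentially. The results are asymptotic theorems, and no experiments are reported.
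\end{abstract}

\section{Introduction}
Separating Higgs boson events from background \cite{challenge} is a common test for Quantum Machine Learning \cite{maulana,bhardwaj}. A typical model compresses each event to $n$ features, loads them with the ZZ feature map \cite{havlicek}, applies a trainable circuit and reads out a parity. With this design, Maulana \cite{maulana} obtained $56.2\%$ accuracy from a deep 4-qubit circuit and $50.6\%$ from a shallow 8-qubit circuit, using one seed and 160 test events. That study ascribed the drop to barren plateaus \cite{mcclean} and recommended narrow, deep circuits.

Existing theory does not settle the matter. Barren plateau theorems concern random parameters, not the best ones. Exponential concentration is proved for several classes of encodings \cite{thanasilp} and reported numerically for ZZ maps \cite{mondragon}. Rescaling the inputs is the usual remedy \cite{shaydulin}, and the ZZ kernel is understood at small scale \cite{tekeli}. Two-layer kernels of this type were recently shown to be classically computable \cite{iqpsim}, which concerns running time and not accuracy. Single-shot classification has been tied to state discrimination \cite{recio} and used as a design goal \cite{yomo}.

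The closest result is due to Li, Ye, Zhao and Wang \cite{li}. They bound the success probability of any single measurement when all rotation angles are independent Gaussians of variance at least $\sigma^2$. Their bound becomes informative once the \emph{encoding} has about $n/\sigma^2$ layers. It does not cover one encoding layer, correlated angles such as the ZZ phases, or repeated shots.

We ask the following question: with unlimited depth and perfect training, what does it cost to widen a ZZ-encoded classifier? We answer it up to constant factors. To our knowledge, these are the first matching upper and lower bounds on accuracy and shot count for this encoding.

\section{Methodology}

\subsection{Classical Data Representation}
An event has features $z\in\mathbb{R}^n$, $n\ge2$, and a label $y\in\{0,1\}$. The two labels are equally likely. We call the data \emph{$\sigma$-smeared}, with $0<\sigma\le1$, if
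\begin{equation}
z=z^\circ+\sigma\xi,\qquad \xi\sim\mathcal N(0,I_n)\ \text{independent of }(z^\circ,y).
\end{equation}
The law of $(z^\circ,y)$ is arbitrary. The noise models finite detector resolution. Every Gaussian mixture whose covariances are at least $\sigma^2I$ is $\sigma$-smeared. The bounds depend on one parameter,
\begin{equation}
\delta=\frac1{\sigma^{2}}\sqrt{\frac{\log n}{n}} .
\end{equation}
Logarithms are natural, and $C$ denotes absolute constants that may change from line to line.

\subsection{Dimensionality Reduction via PCA}
A projection onto orthonormal directions maps isotropic Gaussian noise to isotropic Gaussian noise. If the scaled raw features are $\sigma$-smeared, so are their principal components. We condition on the training set, so the projection and the trained circuit are fixed and the test event is fresh.

\subsection{Variational Quantum Classifier Formulation}

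\subsubsection*{1. Data Encoding (Feature Map)}
Put $u_j=\pi-z_j$. One layer of the \texttt{ZZFeatureMap}, with its default phases and all-to-all coupling as in \cite{maulana}, prepares
\begin{equation}\label{eq:enc}
\psi=\exp\Big(i\sum_jz_jZ_j+i\sum_{j<l}u_ju_lZ_jZ_l\Big)|+\rangle^{\otimes n}.
\end{equation}
The opposite sign convention conjugates $\psi$ and changes none of the results. Let $T=\sum_ju_jZ_j$. The pair sum equals $(T^2-\|u\|^2)/2$, and $e^{i\pi Z_j}=-I$. Hence, up to a global phase,
\begin{equation}\label{eq:chirp}
\psi=g(T)|+\rangle^{\otimes n},\qquad g(t)=e^{i(t-1)^2/2}.
\end{equation}
We index basis states by sign vectors $s\in\{\pm1\}^n$, so $\psi$ has amplitudes $2^{-n/2}g(s\cdot u)$.

\subsubsection*{2. Variational Ansatz}
The ansatz is any quantum operation that does not depend on the test event. It may use ancillas and have any depth. This includes \texttt{RealAmplitudes} with $d$ entangling layers, for every $d$ and all parameters.

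\subsubsection*{3. Measurement and Prediction}
Each shot consumes one copy of $\psi$. In a \emph{one-bit classifier}, a shot returns 1 with probability $\langle\psi|M|\psi\rangle$ and 0 otherwise, where $0\le M\le I$. The operator $M$ may depend on the earlier bits, and the prediction is any function of the $S$ bits. A parity readout after a circuit $W$ is the case $M=(I+W^\dagger Z^{\otimes n}W)/2$.

An \emph{unrestricted classifier} performs any measurement on $\psi^{\otimes S}$. For $S=1$ the two notions agree. We write $\Acc$ for the probability of a correct prediction.

\subsection{Analysis Strategy}
\begin{itemize}
\item \textbf{Stage I: One-Bit Readout.}\\
\textit{Objective:} To bound the accuracy at every depth.\\
\textit{Analysis:} The state splits into frequency bands, each of weight $O(\delta)$. Their contributions to any observable are almost uncorrelated.
\item \textbf{Stage II: Unrestricted Readout.}\\
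\textit{Objective:} To remove the restriction on the measurement.\\
\textit{Analysis:} The average of a few copies depends on the data only through rare additive relations among their frequencies.
\item \textbf{Stage III: Depth Zero.}\\
\textit{Objective:} To attain both bounds.\\
\textit{Analysis:} We measure each qubit in the $X$ basis and vary only the classical processing.
\end{itemize}

\section{Theoretical Results}

\subsection{The Cost of Width at Every Depth (Stages I and II)}

\begin{theorem}\label{thm:bit}
For $\sigma$-smeared data, every one-bit classifier satisfies
\begin{equation}
\Acc\le\tfrac12+C\delta\quad\text{with one shot},\qquad
\Acc\le\tfrac12+C\sqrt{S\delta}\quad\text{with $S$ shots}.
\end{equation}
The second bound remains true if the label depends on $\xi$. In particular, it holds for every balanced labelling of the feature space.
\end{theorem}

\begin{theorem}\label{thm:any}
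For $\sigma$-smeared data, every unrestricted classifier with $S$ copies satisfies
\begin{equation}
\Acc\le\tfrac12+C^S\sqrt\delta .
\end{equation}
\end{theorem}

The proofs are in Appendices \ref{app:bit} and \ref{app:any}. For fixed $\sigma$, a constant advantage thus needs $\Omega(\sqrt{n/\log n})$ one-bit shots, and $\Omega(\log n)$ shots of any kind. This holds however well the classes are separated in feature space.

\subsection{Attaining the Limits without Depth (Stage III)}
Fix $0<\sigma_0<\sigma_1\le1$. In the \emph{Gaussian task}, class $y$ has law $\mathcal N(0,\sigma_y^2I_n)$. This task is $\sigma_0$-smeared and invariant under the rotation that PCA applies.

Use \texttt{RealAmplitudes} with $d=0$ and all angles equal to $-\pi/2$. A shot then returns the outcomes $x\in\{\pm1\}^n$ of $X_1,\dots,X_n$. Define
\begin{equation}
\kappa_y=\frac1{2\sigma_y\sqrt{\pi(\pi^2+\sigma_y^2)}},\qquad\text{so that }\kappa_0>\kappa_1 .
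\end{equation}

\begin{theorem}\label{thm:zero}
On the Gaussian task, this circuit achieves the following as $n\to\infty$.
\begin{enumerate}
\item[(a)] Let each shot report only whether $|\sum_jx_j|>n^{3/4}$. One shot gives
\[
\Acc=\frac12+\Big(\frac{\kappa_0-\kappa_1}2+o(1)\Big)\sqrt{\frac{\log n}n}.
\]
For fixed $\lambda>0$, taking $S=\lceil\lambda\sqrt{n/\log n}\,\rceil$ shots gives
\[
\Acc\ge1-\frac{4\kappa_0}{\lambda(\kappa_0-\kappa_1)^2}-o(1).
\]
\item[(b)] Let the strings $x$ be stored. Then $O(\log n)$ shots and $O(n^2\log n)$ classical operations give $\Acc=1-o(1)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:zero}. Table \ref{tab} combines the three theorems.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Quantity & Limit at any depth & Attained at $d=0$\\
\hline
Advantage from one shot & $O(\sqrt{\log n/n})$ & $\Omega(\sqrt{\log n/n})$\\
Shots, one-bit readout & $\Omega(\sqrt{n/\log n})$ & $O(\sqrt{n/\log n})$\\
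Shots, unrestricted readout & $\Omega(\log n)$ & $O(\log n)$\\
\hline
\end{tabular}
\caption{Shot counts refer to any fixed target accuracy in $(\frac12,1)$. The limits hold for all $\sigma$-smeared data with $\sigma$ fixed. The last column refers to the Gaussian task.}\label{tab}
\end{table}

\section{Discussion}

\subsection{The Efficacy of Dimensionality Reduction}
The theorems show that discarding features can help. Encode only four coordinates of the Gaussian task, and use the $d=0$ circuit with a parity readout. By \eqref{eq:enc}, $\langle X^{\otimes4}\rangle=\prod_{j\le4}\cos2z_j$, so one shot has accuracy
\[
\tfrac12+\tfrac14\big(e^{-8\sigma_0^2}-e^{-8\sigma_1^2}\big).
\]
Fix any shot budget. By Theorem \ref{thm:any}, for large $n$ this small circuit beats every classifier that encodes all $n$ coordinates, whatever its depth and readout.

\subsection{Circuit Depth vs.\ Width}
\begin{itemize}
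\item \textbf{Width.} The bounds hold at the best parameters, so no optimizer can evade them. Barren plateaus may occur as well, but they are not needed for wide models to fail. The loss is also not exponential: by Theorem \ref{thm:zero}(a), the best single-shot signal decays only polynomially.
\item \textbf{Depth.} On the Gaussian task, depth improves each row of Table \ref{tab} by at most a constant factor. Depth may still help at small width, or when the readout must be a parity.
\end{itemize}

\subsection{Implications for NISQ Applications}
Two changes achieve what depth cannot. The first is to store the measured strings, which reduces the shot count from $\sqrt{n/\log n}$ to $\log n$.

The second is to delete the pair terms from \eqref{eq:enc}. On the Gaussian task, the outcomes $x_j$ are then independent given $y$, with mean $e^{-2\sigma_y^2}$. Put $\Delta=e^{-2\sigma_0^2}-e^{-2\sigma_1^2}$. By Hoeffding's inequality \cite{hoeffding}, thresholding the average outcome of a single shot has error at most $e^{-n\Delta^2/8}$. The cost of width is therefore caused by the entangling part of the encoding.

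\section{Conclusion}
For one layer of the fully connected ZZ feature map, we determined the cost of width up to constant factors, uniformly over all ans\"atze. One-bit readouts need $\Theta(\sqrt{n/\log n})$ shots and unrestricted readouts need $\Theta(\log n)$. Both rates are attained without an entangling ansatz. This proves a form of the advice in \cite{maulana} to keep circuits narrow, and it shows that depth cannot compensate for width.

The constants are not optimized, and the bounds give no numerical information at $n=4$ or $8$. They also do not constrain a simulator that returns exact probabilities. We therefore neither explain the particular percentages in \cite{maulana} nor claim a higher accuracy on the ATLAS data. Two questions remain open: the rates for a repeated feature map, and whether a parity readout can attain the one-bit shot bound.

\appendix

\section{Frequency Decomposition}\label{app:tools}
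The Fresnel integral gives
\[
g(t)=\int w(p)e^{ipt}\,dp,\qquad w(p)=(2\pi)^{-1/2}e^{i\pi/4}e^{-ip^2/2-ip}.
\]
Thus $\psi$ is a superposition of the product states $|p\rangle=e^{ipT}|+\rangle^{\otimes n}$. This is the Hubbard--Stratonovich transformation \cite{hubbard}. A discrete expansion of this kind is used in \cite{iqpsim} for simulation.

With $c_0=(2\pi)^{-1/2}e^{i\pi/4}$, we have $w(p)e^{ipt}=c_0\,g(t)\,e^{-i(p-t+1)^2/2}$. For $0<a<b\le\infty$, integration by parts gives
\begin{equation}\label{eq:fresnel}
\Big|\int_a^be^{-iv^2/2}dv\Big|\le\frac2a,\qquad
\Big|\int_a^b\frac{e^{-iv^2/2}}v\,dv\Big|\le\frac2{a^2}.
\end{equation}
Put $P=3\sqrt{\log n}/\sigma\ge1$. For $k\in\mathbb Z$ define
\[
\Lambda_k(p)=\max\{0,1-|p/P-k|\},\quad
g_k(t)=\int\Lambda_k(p)w(p)e^{ipt}dp,\quad
\psi_k=g_k(T)|+\rangle^{\otimes n}.
\]

\begin{lemma}\label{lem:window}
We have $|g_k(t)|\le C(1+|k-(t-1)/P|)^{-2}$. Moreover, $\sum_k|g_k|\le C$ and $\sum_kg_k=g$.
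\end{lemma}

\begin{proof}
The function $\Lambda_k$ is an average of indicators of intervals. By \eqref{eq:fresnel}, Fresnel integrals over intervals are uniformly bounded, so $|g_k|\le C$.

Suppose $\ell=|k-(t-1)/P|\ge2$, and put $v=p-t+1$. On the support of $\Lambda_k$ we have $|v|\ge D=(\ell-1)P$. Integration by parts gives
\[
\Big|\int\Lambda_ke^{-iv^2/2}dv\Big|
=\Big|\int\Big(\frac{\Lambda_k'}v-\frac{\Lambda_k}{v^2}\Big)e^{-iv^2/2}dv\Big|
\le\frac{4/P+P}{D^2}\le\frac5{(\ell-1)^2}.
\]
Here we used \eqref{eq:fresnel} on the two intervals where $\Lambda_k'=\pm1/P$. This proves the first two claims. Finally, $\sum_{|k|\le K}\Lambda_k$ is an average of indicators of intervals $[-L,L]$ with $L\ge KP$, which gives the third.
\end{proof}

Let $\E_s$ denote the average over uniform $s$. Put $\beta_k=\E_s|g_k(s\cdot u)|$ and $\beta=\max_k\beta_k$. Then $\sum_k\beta_k\le C$. By Cauchy--Schwarz and Lemma \ref{lem:window}, $\|\sum_ka_k\psi_k\|^2\le C\sum_k|a_k|^2\beta_k$ for all coefficients $a_k$. By duality, for every vector $\chi$,
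\begin{equation}\label{eq:bessel}
\|\psi_k\|^2\le C\beta_k,\qquad\sum_k|\langle\psi_k|\chi\rangle|^2\le C\beta\|\chi\|^2 .
\end{equation}

In the rest of this appendix and in Appendices \ref{app:bit} and \ref{app:any}, we condition on $z^\circ$. Then $u$ has law $\mu=\mathcal N(m,\sigma^2I)$ for some $m$. All estimates are uniform in $m$. We may assume $\delta\le1$, since otherwise Theorems \ref{thm:bit} and \ref{thm:any} are trivial. Note that $1/n\le C\delta^2$.

\begin{lemma}\label{lem:band}
There is a law $\nu$ within total variation distance $1/n$ of $\mu$ such that $\E_\nu e^{i\omega\cdot u}=0$ whenever $\|\omega\|_\infty\ge P$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the square root of the $\mathcal N(0,\sigma^2)$ density. The squared modulus of its unitary Fourier transform is the $\mathcal N(0,1/(4\sigma^2))$ density. That density has mass $\epsilon\le2e^{-\sigma^2P^2/2}=2n^{-9/2}$ outside $[-P/2,P/2]$.

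Let $\tilde\gamma$ be the normalized projection of $\gamma$ onto frequencies in this interval. Let $\nu$ have density $\prod_j|\tilde\gamma(u_j-m_j)|^2$. The Fourier transform of $|\tilde\gamma|^2$ is an autocorrelation, and it vanishes outside $(-P,P)$. For unit vectors $a,b\in L^2$, the densities $|a|^2$ and $|b|^2$ are within total variation distance $\sqrt{1-|\langle a,b\rangle|^2}$. Here this is $\sqrt{1-(1-\epsilon)^n}\le\sqrt{n\epsilon}\le1/n$.
\end{proof}

\begin{lemma}\label{lem:beta}
Under $\nu$, we have $\beta\le C\delta$ outside an event of probability $C/n$.
\end{lemma}

\begin{proof}
Under $\mu$, the events $|u_j|\ge\sigma/2$ are independent. Each has probability at least $1-(2\pi)^{-1/2}>0.6$. By Hoeffding's inequality, at least $n/2$ of them occur, except with probability $e^{-n/50}$. Under $\nu$ the exceptional probability grows by at most $1/n$.

We use Erd\H{o}s's Littlewood--Offord theorem \cite{erdos}: if $N$ coordinates satisfy $|u_j|\ge\sigma/2$, then $s\cdot u$ lies in any given half-open interval of length $\sigma$ with probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le N^{-1/2}$. Hence every unit interval has probability at most $C/(\sigma\sqrt n)$. Summing the bound of Lemma \ref{lem:window} over unit intervals gives $\beta_k\le CP/(\sigma\sqrt n)\le C\delta$.
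\end{proof}

\section{Proof of Theorem \ref{thm:bit}}\label{app:bit}

\begin{lemma}\label{lem:main}
Let $0\le M\le I$, $f=\langle\psi|M|\psi\rangle$ and $\tau=2^{-n}\Tr M$. Then
\[
|\E_\mu f-\tau|\le C\delta,\qquad
\E_\mu(f-\tau)^2\le C\delta(\tau+\delta),\qquad
\E_\mu(\sqrt f-\sqrt\tau)^2\le C\delta .
\]
\end{lemma}

\begin{proof}
Write $M=M_0+A+B$, where $M_0$ keeps the entries $(s,s)$ and $A$ keeps the entries $(-s,s)$. Then $\|M_0\|,\|A\|\le1$ and $\|B\|\le3$. Both $\Tr A^2$ and $\Tr B^2$ are at most $\Tr M^2\le2^n\tau$. All amplitudes of $\psi$ have equal modulus, so
\[
f-\tau=a+b,\qquad a=\langle\psi|A|\psi\rangle,\quad b=\langle\psi|B|\psi\rangle .
\]

\emph{The term $a$.} Since $g(t)\overline{g(-t)}=e^{-2it}$, we have $a=2^{-n}\sum_sA_{-s,s}e^{-2is\cdot u}$. Under $\mu$, the Gram matrix of the functions $e^{-2is\cdot u}$ is a tensor product of $2\times2$ matrices of norm $1+e^{-8\sigma^2}$. Therefore
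\[
\E_\mu a^2\le\tau\Big(\frac{1+e^{-8\sigma^2}}2\Big)^n\le\tau e^{-n\sigma^2/3}\le C\tau\delta^2 .
\]

\emph{The frequencies in $b$.} As $|b|\le3$, replacing $\mu$ by $\nu$ changes $\E b$ and $\E b^2$ by $O(1/n)$. We work under $\nu$. Write $b=\sum_{k,l}b_{kl}$ with $b_{kl}=\langle\psi_l|B|\psi_k\rangle$. The sum converges absolutely and boundedly by Lemma \ref{lem:window}.

As a function of $u$, $b_{kl}$ is a superposition of waves $e^{i\omega\cdot u}$ with
\[
\omega=ps-p's',\qquad p\in\operatorname{supp}\Lambda_k,\quad p'\in\operatorname{supp}\Lambda_l,\quad s'\ne\pm s .
\]
Because $s'\ne\pm s$, the two sign vectors agree somewhere and differ somewhere. Hence
\begin{equation}\label{eq:key}
\max_j|\omega_j|=|p|+|p'|,\qquad\min_j|\omega_j|=\big||p|-|p'|\big| .
\end{equation}

\emph{The mean of $b$.} By \eqref{eq:key} and Lemma \ref{lem:band}, $\E_\nu b_{kl}=0$ unless $|k|,|l|\le1$. Each of the nine remaining terms is at most $C\beta$ in modulus, by \eqref{eq:bessel}. Lemma \ref{lem:beta} gives $|\E_\nu b|\le C\delta$.

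\emph{The second moment of $b$.} Two waves are orthogonal in $L^2(\nu)$ unless their frequencies differ by less than $P$ in every coordinate. In that case both quantities in \eqref{eq:key} differ by less than $P$. Then so do $\max(|p|,|p'|)$ and $\min(|p|,|p'|)$.

It follows that $b_{kl}$ and $b_{k'l'}$ are orthogonal unless the sorted pairs $(|k|,|l|)$ and $(|k'|,|l'|)$ differ by at most 2 in each entry. For given $(k,l)$, this leaves at most $5\cdot5\cdot8=200$ pairs $(k',l')$. By \eqref{eq:bessel},
\begin{equation}\label{eq:second}
\E_\nu b^2\le200\sum_{k,l}\E_\nu|b_{kl}|^2\le C\,\E_\nu\Big[\beta\sum_k\|B\psi_k\|^2\Big].
\end{equation}
If $|k|\ge2$, all $p,p'\in\operatorname{supp}\Lambda_k$ satisfy $|p+p'|\ge2P$. By Lemma \ref{lem:band}, $\E_\nu|\psi_k\rangle\langle\psi_k|$ is then diagonal, with entries $2^{-n}\E_\nu|g_k(s\cdot u)|^2$. Lemma \ref{lem:window} gives
\[
\sum_{|k|\ge2}\E_\nu\|B\psi_k\|^2\le C\,2^{-n}\Tr B^2\le C\tau .
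\]
For $|k|\le1$ we have $\|B\psi_k\|^2\le C\beta$. The bracket in \eqref{eq:second} is always at most $C$, so the exceptional event of Lemma \ref{lem:beta} contributes $O(1/n)$. Thus $\E_\nu b^2\le C\delta(\tau+\delta)$. This proves the first two claims.

The third claim follows from the second and the inequality
\[
(\sqrt f-\sqrt\tau)^2\le\frac{2(f-\tau)^2}{\tau+\delta}+\delta .
\]
For $\tau\ge\delta$, this holds because the left side is at most $(f-\tau)^2/\tau$. For $\tau<\delta$, it holds because the left side is at most $|f-\tau|\le(f-\tau)^2/(2\delta)+\delta/2$.
\end{proof}

\paragraph{One shot.}
Let $M$ be the operator for predicting 1. Then $\Acc=\frac12+\frac12(\E[f\mid y=1]-\E[f\mid y=0])$. Since $\tau$ does not depend on $z^\circ$, Lemma \ref{lem:main} places both expectations within $C\delta$ of $\tau$.

\paragraph{Many shots.}
We use a chain rule for the Hellinger distance, of the type in \cite{jayram}, and include its proof. Let $Q_z$ be the law of the $S$ bits. Let $Q$ be their law when $\psi$ is replaced by the maximally mixed state.

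Given the first $i-1$ bits, let $f_i$ and $\tau_i$ be the probabilities of a 1 at shot $i$ under $Q_z$ and $Q$. Put
\[
H_i=(\sqrt{f_i}-\sqrt{\tau_i})^2+(\sqrt{1-f_i}-\sqrt{1-\tau_i})^2 .
\]
The law $Q$ does not depend on $z$. Applying Lemma \ref{lem:main} to $M$ and $I-M$ for each history gives $\E_z\E_Q\sum_iH_i\le CS\delta$.

Fix $z$. Let $R_i=R_{i-1}r_i$ be the square root of the likelihood ratio $Q_z/Q$ of the first $i$ bits, with $R_0=1$. Given the past, we have $\E_Q(r_i-1)=-H_i/2$ and $\E_Q(r_i-1)^2\le H_i$. While $R_{i-1}\le2$, the expected increase of $(R_i-1)^2$ is therefore at most $2H_i+4H_i$.

Stop when $R_i$ first exceeds 2, or at $i=S$, and call the stopped value $R_*$. Then $\E_Q(R_*-1)^2\le6\,\E_Q\sum_iH_i$. Whether or not we stop early, $(1-R_S^2)_+\le2|R_*-1|$. Hence
\[
\mathrm{TV}(Q_z,Q)=\E_Q(1-R_S^2)_+\le2\Big(6\,\E_Q\sum_iH_i\Big)^{1/2}.
\]
Under $Q$ the prediction is independent of $y$ and has accuracy $\frac12$. By Jensen's inequality,
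\[
\Acc\le\tfrac12+\E_z\mathrm{TV}(Q_z,Q)\le\tfrac12+C\sqrt{S\delta}.
\]
This argument used only the marginal law of $z$ and the balance of the labels. \qed

\section{Proof of Theorem \ref{thm:any}}\label{app:any}
We may assume $2^S\le n^{1/4}$, since otherwise the bound is trivial. Let $\Psi=\psi^{\otimes S}$ and $\rho=\E_\mu|\Psi\rangle\langle\Psi|$. We show that $\rho$ is within $C^S\sqrt\delta$ in trace norm of a matrix that does not depend on $m$. Averaging over $z^\circ$ in each class then proves the theorem, by the Helstrom bound $\Acc\le\frac12+\frac14\|\rho_0-\rho_1\|_1$ for the two class averages \cite{helstrom}. The limiting matrix is a sum of permutations, as for random phase states \cite{jls}.

\paragraph{Step 1: Removing resonances.}
Basis states of the $S$ copies are $S\times n$ sign matrices $\mathbf s$, with rows $s^1,\dots,s^S$. Call $\mathbf s$ \emph{typical} if every vector in $\{\pm1\}^S$ occurs as a column at least $n2^{-S-1}$ times. By a Chernoff bound, the atypical fraction is at most $2^Se^{-n2^{-S}/8}\le C/n$.

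Call $k\in\mathbb Z^S$ \emph{resonant} if $|\varepsilon\cdot k|\le3S$ for some nonzero $\varepsilon\in\{0,\pm1\}^S$. Expand $\Psi=\sum_k\psi_{k_1}\otimes\dots\otimes\psi_{k_S}$. By Lemma \ref{lem:window}, the resonant part has squared norm
\[
\E_{\mathbf s}\Big|\sum_{k\ \mathrm{res}}\prod_ag_{k_a}(s^a\cdot u)\Big|^2
\le C^S\sum_{k\ \mathrm{res}}\prod_a\beta_{k_a}
\le C^S\,3^S(6S+1)\,\beta .
\]
For the last step, fix $\varepsilon$ and an index $a$ with $\varepsilon_a\ne0$. Given the other entries of $k$, at most $6S+1$ values of $k_a$ remain.

Let $\tilde\Psi$ be the nonresonant part, projected onto the typical basis states. Then $\|\tilde\Psi\|\le C^S$, and Lemma \ref{lem:beta} gives $\E_\nu\|\Psi-\tilde\Psi\|^2\le C^S\delta$. With $\tilde\rho=\E_\nu|\tilde\Psi\rangle\langle\tilde\Psi|$, Lemma \ref{lem:band} and Cauchy--Schwarz yield
\begin{equation}\label{eq:close}
\|\rho-\tilde\rho\|_1\le C^S\sqrt\delta .
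\end{equation}

\paragraph{Step 2: The surviving entries.}
We claim that $\tilde\rho_{\mathbf s\mathbf s'}=0$ unless $\mathbf s'$ arises from $\mathbf s$ by permuting rows and negating some of them.

Suppose the entry is nonzero. Then both matrices are typical. By Lemma \ref{lem:band}, there are frequencies $p,p'\in\mathbb R^S$, taken from nonresonant windows, such that the columns satisfy
\[
|p\cdot c_j-p'\cdot c_j'|<P\quad\text{for every }j .
\]
Nonresonance gives $|\varepsilon\cdot p|,|\varepsilon\cdot p'|>2SP$ for every nonzero $\varepsilon\in\{0,\pm1\}^S$. After permuting and negating the rows of each matrix, we may assume $0<p_1<\dots<p_S$ and $0<p_1'<\dots<p_S'$.

The $2^S$ numbers $p\cdot c$ are more than $4SP$ apart, and so are the numbers $p'\cdot c$. Every column pattern occurs in both matrices. Therefore $c_j\mapsto c_j'$ defines a bijection $\varphi$ of $\{\pm1\}^S$ that preserves the order of these numbers.

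Identify $c$ with the set $U$ of its positive entries, and write $p(U)=\sum_{a\in U}p_a$. Then $p\cdot c=2p(U)-\sum_ap_a$. The smallest value corresponds to $U=\emptyset$, so $\varphi(\emptyset)=\emptyset$. Subtracting the inequality for $\emptyset$ gives
\[
|p(U)-p'(\varphi U)|<P\quad\text{for every }U .
\]

Suppose that $|p_a-p_a'|<P$ for all $a\le i$, which is vacuous for $i=0$. For $U\subseteq\{1,\dots,i\}$ we get $|p'(U)-p'(\varphi U)|<(i+1)P\le2SP$. Distinct subset sums of $p'$ are more than $2SP$ apart, so $\varphi U=U$. If $i<S$, the remaining set of least sum is $\{i+1\}$, for both $p$ and $p'$. Hence $\varphi$ fixes it, and $|p_{i+1}-p_{i+1}'|<P$. By induction $\varphi$ is the identity, which proves the claim.

\paragraph{Step 3: Evaluating these entries.}
Group the typical matrices into orbits under signed row permutations. Let $\mathcal D$ keep the diagonal blocks of these orbits and erase all other entries. This map contracts the trace norm and fixes $\tilde\rho$. By \eqref{eq:close}, $\|\rho-\mathcal D\rho\|_1\le C^S\sqrt\delta$.

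Let $\mathbf s$ be typical. Let $\mathbf s'$ arise from it by negating the rows in a set $U$ and then permuting rows. Then
\[
\rho_{\mathbf s\mathbf s'}=2^{-nS}\,\E_\mu\exp\Big(-2i\sum_{a\in U}s^a\cdot u\Big).
\]
For $U=\emptyset$ this equals $2^{-nS}$, whatever $m$ is. For $U\ne\emptyset$, the all-plus columns give $\|\sum_{a\in U}s^a\|^2\ge n2^{-S-1}$. The entry then has modulus at most $2^{-nS}e^{-\sigma^2n2^{-S}}$.

Since $\delta\le1$, we have $\sigma^2\ge\frac12n^{-1/2}$. The entries with $U\ne\emptyset$ thus have total modulus at most $2^SS!\,e^{-n^{1/4}/2}\le C/n$. This also bounds their contribution to the trace norm. The remaining matrix does not depend on $m$. \qed

\section{Proof of Theorem \ref{thm:zero}}\label{app:zero}
Fix a class and write $\sigma=\sigma_y$. The $u_j$ are independent $\mathcal N(\pi,\sigma^2)$ variables. In this appendix, implied constants may depend on $\sigma$. A quantity is \emph{negligible} if it is smaller than every inverse power of $n$. Put
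\[
V=\pi^2+\sigma^2,\qquad h=n^{-1/4},\qquad a_0=n^{-1/2}\log n,
\]
\[
c_u(p)=\frac1n\sum_j\cos2pu_j,\qquad c(p)=\E\,c_u(p)=\cos(2\pi p)\,e^{-2\sigma^2p^2}.
\]
Outside an event of negligible probability,
\begin{equation}\label{eq:typ}
\max_j|u_j|\le\log n,\qquad\big|\|u\|^2-Vn\big|\le n^{3/4},\qquad\sup_{|p|\le n^2}|c_u(p)-c(p)|\le h/4 .
\end{equation}
The first two bounds are standard Gaussian tail estimates. For the third, apply Hoeffding's inequality on a grid of spacing $1/n$, and use that $c_u$ and $c$ are $O(\log n)$-Lipschitz.

\begin{lemma}\label{lem:K}
Assume \eqref{eq:typ}. Let $K(a)=\prod_j\cos(au_j)$, with at most two factors omitted. Then $K(a)=(1+o(1))e^{-Vna^2/2}$ for $|a|\le a_0$, and $K(a)$ is negligible for $a_0<|a|\le n^2$. Both statements are uniform.
\end{lemma}

\begin{proof}
For $|a|\le a_0$, expand $\log\cos$. The errors $a^2n^{3/4}$ and $na^4\log^4n$ tend to zero. For $a_0<|a|\le1/\log n$, use $0\le\cos x\le e^{-x^2/2}$ on $[-1,1]$. For larger $|a|$, we have $c_u(a)\le1-\sigma^2/\log^2n$ once $n$ is large. The inequality of arithmetic and geometric means then gives
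\[
K(a)^2\le\big(\tfrac12(1+c_u(a))+O(1/n)\big)^{n-2},
\]
which is negligible.
\end{proof}

\subsection*{D.1. One-Bit Readout}
Assume \eqref{eq:typ}. Let $M$ be the projector onto the outcomes with $|\frac1n\sum_jx_j|>h$. For a bounded set $J$, put $\psi_J=\int_Jw(p)|p\rangle\,dp$. Split $[-n^2,n^2]$ into
\[
J_1=\{|c|\ge2h\},\qquad J_2=\{h/2<|c|<2h\},\qquad J_3=\{|c|\le h/2\}.
\]
Since $\|T\|\le n\log n$, the bound \eqref{eq:fresnel} gives $\psi=\psi_{J_1}+\psi_{J_2}+\psi_{J_3}+O(n^{-2})$.

In the state $|p\rangle$, the outcomes $x_j$ are independent with means $\cos2pu_j$. Their average is within $h/4$ of $c_u(p)$, except with probability $2e^{-\sqrt n/32}$. Hence $\|(I-M)|p\rangle\|$ is negligible on $J_1$, and $\|M|p\rangle\|$ is negligible on $J_3$. Integrating over $p$ gives
\begin{equation}\label{eq:split}
\|M\psi-\psi_{J_1}\|\le\|\psi_{J_2}\|+O(n^{-2}).
\end{equation}

Let $p_*=\sqrt{(\log n)/8}\,/\sigma$, so that $e^{-2\sigma^2p_*^2}=h$. Both $J_1$ and $J_2$ lie in $\{|p|\le(1+o(1))p_*\}$. For fixed $\eta\in(0,1)$, a point with $|p|\le(1-\eta)p_*$ lies in $J_1$ unless $|\cos2\pi p|<2h^{1-(1-\eta)^2}=o(1)$. Therefore
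\[
|J_1|=(2+o(1))p_*,\qquad|J_2|=o(p_*).
\]
Each of these two sets is a union of $O(p_*)$ intervals, because $|c|$ is log-concave between consecutive zeros.

For $J=J_1$ or $J_2$,
\[
\|\psi_J\|^2=\frac1{2\pi}\iint_{J\times J}e^{-i(p-p')(p+p'+2)/2}K(p-p')\,dp\,dp' .
\]
By Lemma \ref{lem:K}, the region $|p-p'|>a_0$ contributes negligibly. For $a=p-p'$ with $|a|\le a_0$, the phase factor is $1+o(1)$ and $|J\cap(J+a)|=|J|-o(1)$. Thus
\[
\|\psi_J\|^2=\frac{(1+o(1))|J|+o(1)}{\sqrt{2\pi Vn}} .
\]
Combining this with \eqref{eq:split}, we obtain, uniformly on the event \eqref{eq:typ},
\[
\langle\psi|M|\psi\rangle=(1+o(1))\frac{2p_*}{\sqrt{2\pi Vn}}=(\kappa_y+o(1))\sqrt{\frac{\log n}n}.
\]

With one shot, predict class 0 if the bit is 1. This gives the stated accuracy. With $S=\lceil\lambda\sqrt{n/\log n}\,\rceil$ shots, the number of ones given $z$ is binomial. Its mean is $\lambda\kappa_y+o(1)$ and its variance is no larger. Predict class 0 if this number exceeds $\lambda(\kappa_0+\kappa_1)/2$. Chebyshev's inequality gives the stated error bound.

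\subsection*{D.2. Stored Bit Strings}
For $j<l$, let $\Gamma_{jl}=\langle\psi|X_jX_l|\psi\rangle$ and $a_\pm=u_j\pm u_l$. Flip $s_j$ and $s_l$ in \eqref{eq:enc}, and average the change of phase over $s$. With Lemma \ref{lem:K}, this gives
\[
\Gamma_{jl}=\frac12\sum_\pm\cos(2a_\pm)\prod_{r\ne j,l}\cos(2a_\pm u_r)
=\frac12\sum_\pm e^{-2Vna_\pm^2}+o(1),
\]
uniformly in $j,l$ on the event \eqref{eq:typ}.

For fixed $\ell\in(0,\frac12)$, let $N(\ell)$ count the pairs with $\Gamma_{jl}>\ell$. The expected number of pairs with both $|a_+|\le a_0$ and $|a_-|\le a_0$ is $O(n^2a_0^2)=o(n^{3/2})$. For every other pair, the condition $\Gamma_{jl}>\ell$ reads
\[
\min_\pm|a_\pm|<\frac{b_\ell+o(1)}{\sqrt n},\qquad b_\ell=\sqrt{\frac{\log(1/(2\ell))}{2V}} .
\]
The densities of $a_-$ and $a_+$ at zero are $1/(2\sigma\sqrt\pi)$ and $e^{-\pi^2/\sigma^2}/(2\sigma\sqrt\pi)$.

For fixed $b$, the event $|a_\pm|<b/\sqrt n$ has probability $O(n^{-1/2})$, even given one of the two coordinates. Disjoint pairs are independent. So the number of pairs satisfying it has variance $O(n^{3/2}+n^2)=o(n^3)$. By Chebyshev's inequality, in probability,
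\[
\frac{\sqrt n\,N(\ell)}{\binom n2}\longrightarrow
F_\sigma(\ell)=\frac{1+e^{-\pi^2/\sigma^2}}{\sigma}\sqrt{\frac{\log(1/(2\ell))}{2\pi(\pi^2+\sigma^2)}} .
\]
The function $F_\sigma(\ell)$ is continuous in $\ell$. It is strictly decreasing in $\sigma\in(0,1]$, because $\sigma\,\partial_\sigma\log F_\sigma<-1+2(\pi^2/\sigma^2)e^{-\pi^2/\sigma^2}<0$. We can therefore choose $\eta\in(0,\frac14)$ with
\[
F_{\sigma_0}(\tfrac14+\eta)>F_{\sigma_1}(\tfrac14-\eta).
\]

Take $S=\lceil6\eta^{-2}\log n\rceil$ shots, and let $\hat\Gamma_{jl}$ be the sample mean of $x_jx_l$. By Hoeffding's inequality and a union bound, all the estimates are within $\eta$ of $\Gamma_{jl}$, except with probability $1/n$. The number $\hat N$ of pairs with $\hat\Gamma_{jl}>\frac14$ then lies between $N(\frac14+\eta)$ and $N(\frac14-\eta)$.

Predict class 0 if $\sqrt n\,\hat N/\binom n2$ exceeds the midpoint of $F_{\sigma_0}(\frac14+\eta)$ and $F_{\sigma_1}(\frac14-\eta)$. The prediction is correct with probability $1-o(1)$, and it takes $O(n^2S)$ operations. \qed

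\end{document}
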